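# The Broadcast Approach to Slow Fading at Finite Blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how the largest expected rate $R^*(n,K)$ of a code with $K$ layers and blocklength $n$ approaches its limit $C_K$ on a quasi-static fading channel whose gain is known only to the receiver. For a class of fading laws that includes Rayleigh, Rician and Nakagami fading, we show that $R^*(n,K)=C_K+\Theta(K\log n/n)$, uniformly over $1\le K\le n^{1/3}$. Thus there is no square-root penalty, and the leading correction is positive. In particular, finite-length codes exceed the expected capacity, which is the asymptotic limit for infinitely many layers, once $K$ passes a threshold of order $(n/\log n)^{1/3}$. The converse holds for all codes and all $K$. It rests on an area theorem for block success probabilities, which we derive from the sharp Sobolev inequality.

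## I. Introduction

Suppose that one codeword is sent through a fading channel whose gain stays fixed during the transmission and is unknown to the transmitter. A code with a single rate is then either decoded or lost. The *broadcast approach*, suggested by Cover [1] and developed in [2], [3], splits the data into $K$ ordered layers, so that a larger gain lets the receiver recover more of them. Its figure of merit is the *expected rate*, the average amount of data recovered per channel use.

With infinitely long codewords, $K$ layers achieve an expected rate $C_K$ [4], which increases to the *expected capacity* $C_\infty$ [3], [5]. For Rayleigh fading at signal-to-noise ratio $\rho$,

$$C_\infty=2\int_{s_0}^1\frac{e^{-s}}{s}\,ds-e^{-s_0}+e^{-1},\qquad s_0=\frac{2}{1+\sqrt{1+4\rho}}.$$

These values presuppose that every layer is a long code. At blocklength $n$, a layer carries only about $n/K$ nats, and protecting each layer against the usual square-root fluctuation would cost order $\sqrt{K/n}$ in rate. We ask how far the best expected rate $R^*(n,K)$ really lies from $C_K$, and how many layers a block of length $n$ can use.

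*Previous results.* Verdú and Shamai [6] formalized the broadcast approach as variable-to-fixed channel coding and studied its first-order limit; see also the survey [7]. For a single message, the backoff from capacity on the nonfading Gaussian channel has order $1/\sqrt n$ [8]. Yang, Durisi, Koch and Polyanskiy [9] showed that it is only $O(\log n/n)$ under quasi-static fading.

For several layers, achievability results under quasi-static fading were given by Wu et al. [10] and Mahmood [11]. The latter notes that a converse for weighted success probabilities does not follow automatically from the classical broadcast converse [12]. Tan [13] recently obtained second-order asymptotics for the two-receiver Gaussian broadcast channel. That result concerns fixed noise levels and terms of order $1/\sqrt n$. We know of no earlier second-order characterization of the expected rate for $K\ge2$.

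*Contributions.* We prove that

$$R^*(n,K)=C_K+\Theta\!\left(\frac{K\log n}{n}\right),\qquad 1\le K\le n^{1/3},\tag{1}$$

with positive constants that do not depend on $K$. The upper bound holds for every $K$.

Since $C_\infty-C_K$ has order $K^{-2}$, it follows that $R^*(n,K)$ crosses $C_\infty$ when $K$ has order $(n/\log n)^{1/3}$. With no limit on the number of layers, which is the setting of [6], the best expected rate exceeds $C_\infty$ by at least a constant times $n^{-2/3}\log n$ and by at most $O(\sqrt{\log n/n})$. We do not close this last gap.

*Proof techniques.* The achievability bound uses a spherical tree code and Shannon's cap estimate [14]. The noise levels at which its layers become decodable are random. We control them by the pooling argument of isotonic regression [15]. Their fluctuations cancel to first order against a smooth fading density, as they do for one layer in [9].

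The converse follows a Rényi entropy power along the heat flow. This is a variant of Stam's method [16]; the relation between Rényi entropy powers and the Sobolev inequality is discussed in [17]. We apply the sharp Sobolev inequality [18] separately to each part of the output density on which a given prefix of the data can be decoded. The parts are separated by the IMS localization formula [19]. That well-separated mixtures leave slack in inequalities of this kind is familiar from the log-Sobolev case [20]. The resulting bound is related to the area theorems of coding theory [21] and to the estimation-theoretic broadcast converse [22], but it constrains block success probabilities directly.

*Notation.* Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm on $\mathbb C^n=\mathbb R^{2n}$. The letter $c$ denotes a positive constant that may change between occurrences. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. All constants, including those in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $\rho$ and the fading law.

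## II. System Model

The channel output is $H\boldsymbol x+\boldsymbol W$, where $\boldsymbol x\in\mathbb C^n$ and $\boldsymbol W\sim\mathcal{CN}(\boldsymbol 0,\mathsf I_n)$. The fading coefficient $H$ is independent of the input and the noise, and only the receiver knows it. After dividing by $H$, the receiver observes

$$\boldsymbol Y_\nu=\boldsymbol x+\sqrt\nu\,\boldsymbol Z,\qquad \boldsymbol Z\sim\mathcal{CN}(\boldsymbol 0,\mathsf I_n),$$

where $\nu$ is the realization of $V=|H|^{-2}$. Let $G$ and $g$ be the distribution function and density of $V$. We assume throughout that:

1. $\mathbb E[1/V]<\infty$;
2. $g$ is positive and twice continuously differentiable on $(0,\infty)$;
3. for some $\nu_0>0$, we have $g'>0$ on $(0,\nu_0)$ and $g'<0$ on $(\nu_0,\infty)$.

Rayleigh and Nakagami-$m$ fading satisfy these conditions, since $g(\nu)\propto\nu^{-m-1}e^{-m/\nu}$. So does Rician fading, because the density $f$ of $|H|^2$ is log-concave and $g(1/s)=s^2f(s)$.

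**Definition 1.** An $(n,K)$ code consists of:

1. independent messages $J_1,\dots,J_K$, with $J_k$ uniform on $\{1,\dots,M_k\}$;
2. an encoder, possibly randomized, that maps the messages to a vector $\boldsymbol X\in\mathbb C^n$ with $\|\boldsymbol X\|^2\le n\rho$;
3. a decoder that produces estimates $\hat J_1,\dots,\hat J_K$ from the channel output and $H$.

Write $J^k=(J_1,\dots,J_k)$ and $N_k=M_1\cdots M_k$, with $N_0=1$. The *expected rate* of the code is

$$\frac1n\sum_{k=1}^K\mathbb P[\hat J^k=J^k]\,\log M_k .$$

We denote its supremum over all $(n,K)$ codes by $R^*(n,K)$, and set $R^*(n,\infty)=\sup_K R^*(n,K)$.

A layer counts only if all earlier layers are also correct. When every $M_k=2$, the expected rate measures the number of consecutive correct bits, as in [6]. The encoder need not use superposition. Clearly, $R^*(n,K)$ is nondecreasing in $K$.

We view the strings $(j_1,\dots,j_k)$ as the nodes of depth $k$ in a tree whose root is the empty string. The depth of a node $m$ is $|m|$.

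## III. Asymptotic Results and Preview

A *$K$-layer profile* consists of cumulative rates $0=r_0\le r_1\le\dots\le r_K$ and noise thresholds $\nu_1\ge\dots\ge\nu_K\ge0$. Put

$$\Delta_k=r_k-r_{k-1},\qquad b_k=e^{r_k},\qquad \beta_k=b_k-b_{k-1}.$$

The *power* of the profile is $\sum_k\beta_k\nu_k$, and its *value* is $\sum_k\Delta_kG(\nu_k)$.

To interpret these quantities, define

$$p_k=\frac1{b_k}\sum_{j>k}\beta_j\nu_j,\qquad 0\le k\le K.\tag{2}$$

Then $p_0$ is the power, $p_K=0$, and $\Delta_k=\log\frac{p_{k-1}+\nu_k}{p_k+\nu_k}$. So superposition coding with power $p_{k-1}-p_k$ on layer $k$ delivers that layer whenever $V<\nu_k$. The benchmark $C_K$ is the supremum of the value over $K$-layer profiles of power at most $\rho$, and $C_\infty=\sup_KC_K$.

The ratio $G(\nu)/\nu$ tends to zero at $0$ and at $\infty$. Let $\nu_*$ maximize it. Then $g(\nu_*)=G(\nu_*)/\nu_*$. Moreover $\nu_*>\nu_0$, because $G(\nu)<\nu g(\nu)$ on $(0,\nu_0]$.

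Given $\bar\nu>\nu_*$, let $\hat G$ equal $G$ on $[\nu_*,\bar\nu]$ and continue along the tangents of $G$ on either side. This function is concave and increasing, $\hat G(0)=0$, and $\hat G\ge G$.

**Proposition 1.** *There is a choice of $\bar\nu$ for which the following hold for every $K$.*

1. *If $\eta\ge0$, every $K$-layer profile of power at most $(1+\eta)\rho$ satisfies $\sum_k\Delta_k\hat G(\nu_k)\le(1+\eta)C_K$.*
2. *The value $C_K$ is attained by a profile of power $\rho$ with thresholds in $[\nu_*,\bar\nu]$. For this profile, $\Delta_k\asymp1/K$ for all $k$, $\nu_k-\nu_{k+1}\asymp1/K$ for $k<K$, and*
$$\Delta_k\,g(\nu_k)=\lambda\beta_k\quad\text{for all }k\text{ and some }\lambda\asymp1.\tag{3}$$
3. *$C_\infty-C_K\asymp K^{-2}$.*

*Proof:* See Appendix I. ∎

We fix this $\bar\nu$ from now on. Section IV-A builds a code on the optimal profile (Theorem 2). Section IV-B shows that every code gives rise to a profile of power only slightly above $\rho$ (Theorem 3). Section IV-C combines the two results to obtain (1).

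## IV. Layered Codes at Finite Blocklength

### A. Achievability

*1) Geometric intuition.* Associate with each node $m$ the sum $\boldsymbol x_m$ of the layer signals on its path, and give it the score

$$Q_m=\frac{b_{|m|}}{n}\,\|\boldsymbol y-\boldsymbol x_m\|^2.\tag{4}$$

Along the transmitted path, the score at depth $k$ is close to $b_k(p_k+\nu)$. The lower envelope of these lines passes from depth $k$ to depth $k-1$ at $\nu=\nu_k$. Choosing the node of least score therefore decodes the right number of layers.

Noise moves each switching point by about $\sqrt{K/n}$. It moves it in either direction, so the average loss is of second order and amounts to $O(1)$ nats per layer.

There is also a gain. Just beyond a switching point, the next layer can no longer be identified with confidence, but the transmitted signal is still the nearest candidate. Guessing it earns order $\log n$ nats per layer on average.

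*2) The achievability bound.*

**Theorem 2.** *There are constants $\delta_0,c_0,n_0>0$ with the following property. For $n\ge n_0$ and $K\le\delta_0n^{1/3}$, some deterministic $(n,K)$ code whose layer sizes are powers of two has expected rate at least*

$$C_K+c_0\frac{K\log n}{n}.$$

*Proof:* The decoder minimizes (4) over all nodes and then guesses one more layer. See Appendix II. ∎

### B. Converse

The next bound does not involve the fading law. Given an encoder, let $P_k(\nu)$ be the largest probability with which $J^k$ can be recovered from $\boldsymbol Y_\nu=\boldsymbol X+\sqrt\nu\boldsymbol Z$.

**Theorem 3 (Area theorem).** *Let $n\ge5$ and $K\ge 1$, and put*

$$a_k=\min\{N_k^{1/n},n\},\qquad \eta=\frac{K(2\log n+400)}{n}.$$

*Every $(n,K)$ code satisfies, for every $b>0$,*

$$\sum_{k=1}^K(a_k-a_{k-1})\int_0^bP_k(\nu)\,d\nu\;\le\;\rho+(e^\eta-1)(\rho+b)+\frac{4b}{n}.\tag{5}$$

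*Proof:* See Appendix III. ∎

*Remark 1.* If $P_k$ drops from one to zero at $\nu_k$ and $n\to\infty$, then (5) becomes $\sum_k\beta_k\nu_k\le\rho$. This is the capacity region of the Gaussian broadcast channel [12]. Theorem 3 says that the areas under the success curves obey the same constraint up to $O(K\log n/n)$, whatever the shape of the curves.

### C. Asymptotic Analysis

**Theorem 4.** *There are constants $c_1,c_2,n_1>0$ such that, for $n\ge n_1$,*

$$R^*(n,K)\le C_K+c_2\frac{K\log n}{n}\qquad\text{for all }K\ge1,\tag{6}$$

$$R^*(n,K)\ge C_K+c_1\frac{K\log n}{n}\qquad\text{for }1\le K\le n^{1/3}.\tag{7}$$

*Proof:* We prove (6) in Appendix IV. For $K\le\delta_0n^{1/3}$, (7) is Theorem 2.

For larger $K\le n^{1/3}$, use only $K'=\lfloor\delta_0n^{1/3}\rfloor$ layers. By Proposition 1, $C_K-C_{K'}=O(n^{-2/3})$. This is negligible against $K'\log n/n\asymp n^{-2/3}\log n$. ∎

**Corollary 5.** *There are constants $\kappa_1,\dots,\kappa_4>0$ such that the following hold for all large $n$.*

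1. *$R^*(n,K)<C_\infty$ if $K\le\kappa_1(n/\log n)^{1/3}$, and $R^*(n,K)>C_\infty$ if $K\ge\kappa_2(n/\log n)^{1/3}$.*
2. *With no limit on the number of layers,*
$$\kappa_3\frac{\log n}{n^{2/3}}\le R^*(n,\infty)-C_\infty\le\kappa_4\sqrt{\frac{\log n}{n}}.$$

*Proof:* See Appendix V. ∎

*Remark 2.* Splitting a layer into single bits cannot lower the expected rate. Hence part 2 also holds when all layers are required to be binary.

*Remark 3.* As in [6], the receiver is not required to know which layers it has decoded correctly. Spending $A\log n$ nats of each layer on error detection costs up to $AK\log n/n$ in rate. This has the same order as the correction in (1), so the positive sign depends on the criterion.

## V. Conclusion

For up to $n^{1/3}$ layers, the expected rate of the broadcast approach has no dispersion term. Its finite-blocklength correction is positive and has order $K\log n/n$. About $(n/\log n)^{1/3}$ layers are necessary and sufficient to reach the expected capacity at blocklength $n$.

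Two questions remain open. We have not matched the constants in (6) and (7). For $K\gg n^{1/3}$, we have not determined the order of the correction, which is only confined to the range in Corollary 5.

## Appendix I. Proof of Proposition 1

Let $\bar b=1+\rho/\nu_*$ and $v_0=G(\nu_*)\log\bar b$. Thus $v_0$ is the value of the one-layer profile with threshold $\nu_*$ and power $\rho$. Choose $\bar\nu>\nu_*$ with

$$g(\bar\nu)\le \frac{v_0}{4\bar b\rho}.$$

We call $\sum_k\Delta_k\hat G(\nu_k)$ the *$\hat G$-value* of a profile. It is at least the value, and the two agree when all thresholds lie in $[\nu_*,\bar\nu]$.

### A. Proof of Part 1

*Scaling.* Multiply every $e^{r_k}-1$ by $t\ge1$. The power is multiplied by $t$, and each $r_k$ is multiplied by at most $t$. If $t\le2$ and $e^{r_K}\le\bar b$, each $r_k$ is multiplied by at least $1+(t-1)/(2\bar b)$. Indeed, it increases by

$$\log\bigl(1+(t-1)(1-e^{-r_k})\bigr)\ge\frac{(t-1)r_k}{2\bar b}.$$

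With $\nu_{K+1}=0$, the $\hat G$-value equals $\sum_kr_k(\hat G(\nu_k)-\hat G(\nu_{k+1}))$, so it obeys the same two bounds. In particular, it suffices to treat $\eta=0$.

Take a profile of power at most $\rho$. We move its thresholds into $[\nu_*,\bar\nu]$ without lowering its $\hat G$-value, adding layers, or exceeding power $\rho$.

*Small thresholds.* Write $\nu(r)=\nu_k$ for $r\in(r_{k-1},r_k]$. The layers with $\nu_k<\nu_*$ occupy a final interval $I$ of rates. They contribute $g(\nu_*)\int_I\nu(r)\,dr$ to the $\hat G$-value and $\int_Ie^r\nu(r)\,dr$ to the power.

Replace them by one layer with threshold $\nu_*$ and rate $\int_I\nu(r)\,dr/\nu_*$. The $\hat G$-value is unchanged. The power does not increase, because $e^r$ is increasing and the mass of $\nu(r)$ has moved to the left. Now $e^{r_K}\le\bar b$.

*Large thresholds.* Lower every threshold above $\bar\nu$ to $\bar\nu$. This releases power $\varepsilon\le\rho$. Since $\Delta_k\le\beta_k$, it costs at most $g(\bar\nu)\varepsilon$ in $\hat G$-value.

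If the remaining value is at least $v_0/2$, scaling by $t=1+\varepsilon/\rho$ recovers the loss and keeps the power at most $\rho$. Otherwise, the original $\hat G$-value was at most $v_0/2+g(\bar\nu)\rho\le v_0$, and we use the one-layer profile instead.

This proves part 1. It also shows, by compactness, that $C_K$ is attained with thresholds in $[\nu_*,\bar\nu]$ and $v_0\le r_K\le\log\bar b$. By scaling, the maximizer has power exactly $\rho$.

### B. Proof of Part 2

*Splitting.* Consider a layer of rate $\Delta>0$ and threshold $\nu$ in this maximizer. Split it into two layers of rate $\Delta/2$. Their increments of $e^r$ are $\beta'\asymp\Delta$ and $\beta''=e^{\Delta/2}\beta'$. Give them the thresholds

$$\nu+\delta\Delta^2/\beta'\qquad\text{and}\qquad\nu-\delta\Delta^2/\beta''.$$

The power is unchanged, and the thresholds move by $O(\delta\Delta)$. Since $1/\beta'-1/\beta''\asymp1$, Taylor's theorem shows that the value increases by at least

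$$c\,\delta\Delta^3\tag{8}$$

for all $\delta>0$ below some constant.

It follows that the maximizer has $K$ positive rates and $K$ distinct thresholds. Otherwise, we could delete or merge a layer and then split another with a sufficiently small $\delta$.

*Spacing.* The Lagrange conditions therefore apply. They are (3) and

$$G(\nu_k)-G(\nu_{k+1})=\lambda e^{r_k}d_k,\qquad d_k=\nu_k-\nu_{k+1},\quad k<K.\tag{9}$$

Equation (3) gives $\lambda\asymp1$. Let $\varphi=\log(g/\lambda)$. On $[\nu_*,\bar\nu]$ we have $-\varphi'\asymp1$ and $\varphi''=O(1)$. Put

$$A_k=r_k-\varphi(\nu_k),\qquad B_k=\varphi(\nu_{k+1})-r_k.$$

By (9), $e^{r_k}$ is the mean of $e^\varphi$ over $[\nu_{k+1},\nu_k]$. Hence $A_k\asymp d_k\asymp B_k$, and the trapezoid rule gives $A_k-B_k=O(d_k^2)$.

On the other hand, let $\psi(x)=\log((e^x-1)/x)$. By (3),

$$A_k=\Delta_k-\psi(\Delta_k),\qquad B_k=\psi(\Delta_{k+1}).$$

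On $(0,\log\bar b]$, both $\psi(x)$ and $x-\psi(x)$ are $\asymp x$ and equal $x/2+O(x^2)$. Therefore

$$\Delta_k\asymp d_k\asymp\Delta_{k+1},\qquad \Delta_{k+1}-\Delta_k=O(d_k^2).$$

Thus $|\log(\Delta_{k+1}/\Delta_k)|=O(d_k)$. Since $\sum_kd_k\le\bar\nu$, all the $\Delta_k$ are comparable. Their sum is $r_K\asymp1$, which proves part 2.

### C. Proof of Part 3

By part 2, we can split all $K$ layers with one small constant $\delta$ and preserve the order of the thresholds. Then (8) gives $C_{2K}-C_K\ge c/K^2$.

For the reverse inequality, take an optimal profile with any number of layers and threshold function $\nu(r)$. Cut its rate range into $K$ intervals $I_k$ of equal length $O(1/K)$, with left endpoints $s_k$. Let $t_k$ be the average of $\nu(r)$ on $I_k$ with weight $e^r$. The thresholds $t_k$ define a $K$-layer profile of the same power. By concavity of $G$ on $[\nu_*,\bar\nu]$,

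$$\int_{I_k}\bigl(G(\nu(r))-G(t_k)\bigr)dr\le g(t_k)\int_{I_k}(\nu(r)-t_k)\,dr=g(t_k)\int_{I_k}(\nu(r)-t_k)(1-e^{r-s_k})\,dr.$$

The right side is $O(K^{-2})$ times the oscillation of $\nu(r)$ on $I_k$. These oscillations sum to at most $\bar\nu$, so $C_\infty-C_K=O(K^{-2})$. ∎

## Appendix II. Proof of Theorem 2 (Achievability Bound)

Use the profile of Proposition 1, part 2, and put $\ell=n/K$. We take $\delta_0\le1$, so that

$$\ell\ge n^{2/3},\qquad K/\sqrt\ell\le\delta_0^{3/2}.$$

The constant $\delta_0$ is chosen last, and $n$ is then taken large. Note that $b_k\asymp1$ and $\beta_k\asymp1/K$. By (2), the layer powers satisfy

$$\rho_k:=p_{k-1}-p_k=\frac{\beta_k(p_k+\nu_k)}{b_{k-1}}\asymp\frac1K.$$

### A. The Code

Let $M_k$ be the largest power of two not exceeding $e^{(n-K)\Delta_k-1}$. Then $\log M_k=n\Delta_k-O(1)$.

To each node $m$ of depth $k\ge1$, assign a vector $\boldsymbol u_m$ of squared norm $n\rho_k$. Its direction is uniform in the real orthogonal complement of the vectors of its ancestors. Given those vectors, the subtrees of different children are generated independently.

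Let $\boldsymbol x_m$ be the sum of the vectors on the path to $m$, with $\boldsymbol x_m=\boldsymbol 0$ at the root. The codewords are the sums at depth $K$. By orthogonality, each has squared norm $n\rho$.

The decoder finds a node that minimizes (4). If its depth is less than $K$, the decoder appends the child of least score. It fills in any remaining layers arbitrarily. It suffices to bound the expected rate averaged over this ensemble.

Write $\boldsymbol u_j$, $\boldsymbol x_j$ and $Q_j$ for the quantities at depth $j$ on the transmitted path. A node *leaves the path after depth $j$* if it is off the path and its deepest ancestor on the path has depth $j$.

### B. Competing Nodes

**Lemma 6.** *Condition on $\boldsymbol u_1,\dots,\boldsymbol u_K$, on $\boldsymbol Z$, and on $V=\nu$. Let $0<t\le1+(\log\ell)/(4n)$. The probability that some node leaving the path after depth $j$ has score at most $tQ_j$ is $O(t^{\,n-K}/\sqrt\ell)$.*

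*Proof:* Consider such a node $m$ of depth $k>j$, and put $\sigma=tb_j/b_k$. For large $n$, we have $1-\sigma\ge c/K$.

The vector $\boldsymbol x_m-\boldsymbol x_j$ has a uniform direction in the orthogonal complement of $\boldsymbol u_1,\dots,\boldsymbol u_j$, whose real dimension is $d=2n-j$. The event $Q_m\le tQ_j$ means that

$$\|\boldsymbol y-\boldsymbol x_m\|^2\le\sigma\|\boldsymbol y-\boldsymbol x_j\|^2.$$

This forces the direction to lie within angle $\arcsin\sqrt\sigma$ of the projection of $\boldsymbol y-\boldsymbol x_j$ onto that complement.

The cosine $s$ of the angle has density at most $\sqrt{(d-1)/(2\pi)}\,(1-s^2)^{(d-3)/2}$. On the relevant range, $s/\sqrt{1-\sigma}\ge1$. Inserting this factor and integrating gives

$$\mathbb P[Q_m\le tQ_j]\le\frac{\sigma^{(d-1)/2}}{\sqrt{2\pi(d-1)(1-\sigma)}}=O\!\left(\frac{\sigma^{n-K}}{\sqrt\ell}\right).$$

There are at most $M_{j+1}\cdots M_k\le(b_k/b_j)^{n-K}e^{-(k-j)}$ such nodes of depth $k$. A union bound over them and over $k$ proves the lemma. ∎

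### C. The Random Thresholds

Define

$$\zeta=\frac{\|\boldsymbol Z\|^2}{n},\qquad \omega_j=\frac2n\operatorname{Re}\langle\boldsymbol Z,\boldsymbol u_j\rangle,\qquad \xi_j=\sum_{i>j}\omega_i,\qquad \epsilon_j=\frac{b_{j-1}\omega_j}{\beta_j}-\xi_j.$$

The $\omega_j$ are independent $\mathcal N(0,2\rho_j/n)$ variables. Hence $\xi_j$ and $\epsilon_j$ are centered Gaussian variables with variance $O(1/\ell)$. Also, $\zeta$ has mean $1$ and variance $1/n$.

As functions of $\nu$, the scores on the path are $Q_j=b_j(p_j+\nu\zeta+\sqrt\nu\,\xi_j)$. By (2),

$$Q_{j-1}-Q_j=\beta_jF_j(\sqrt\nu),\qquad F_j(x)=\nu_j+x\epsilon_j-x^2\zeta.\tag{10}$$

Let $L(\nu)$ be the largest $j\in\{0,\dots,K\}$ that minimizes $Q_j$. For $i<j$, (10) shows that $(Q_i-Q_j)/\sqrt\nu$ decreases strictly from $+\infty$ to $-\infty$. So $L$ is nonincreasing, and there are random thresholds $\tau_1\ge\dots\ge\tau_K>0$ such that

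$$L(\nu)\ge k\iff\nu\le\tau_k.$$

Consider a maximal run $\tau_{i+1}=\dots=\tau_j=\tau$. At $\nu=\tau$, both $i$ and $j$ are minimizers. Therefore

$$\sum_{k=i+1}^{h}\beta_kF_k(\sqrt\tau)\le0\quad\text{for }i<h\le j,\qquad\text{with equality for }h=j.\tag{11}$$

Sum the equalities in (11) over all runs. Also apply summation by parts within each run, using that $\nu_k$ is decreasing. This gives

$$\sum_k\beta_kF_k(\sqrt{\tau_k})=0,\qquad \sum_k\beta_k(\nu_k-\tau_k)F_k(\sqrt{\tau_k})\le0.\tag{12}$$

Let $\mathcal E$ be the event that $|\zeta-1|$ and all the $|\xi_j|$ and $|\epsilon_j|$ are at most $\delta_1$. Gaussian and chi-square tail bounds give

$$\mathbb P[\mathcal E^c]=O(Ke^{-c\ell})=o(n^{-4}).$$

If the constant $\delta_1$ is small enough, then on $\mathcal E$:

- every $\tau_k$ lies in $[\nu_*/2,2\bar\nu]$, by the equality in (11);
- $Q_j=O(1)$ for $\nu\le3\bar\nu$;
- $Q_j\asymp1$ for $\nu\in[\nu_*/2,3\bar\nu]$.

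Put

$$e_k=\tau_k-\nu_k,\qquad z_k=\sqrt{\tau_k}\,\epsilon_k-\tau_k(\zeta-1),\qquad \Xi=\sum_k\beta_k\bigl(\epsilon_k^2+(\zeta-1)^2\bigr).$$

Then $F_k(\sqrt{\tau_k})=z_k-e_k$ and $\mathbb E[\Xi]=O(1/\ell)$. The inequality in (12) says that $\sum_k\beta_ke_k^2\le\sum_k\beta_ke_kz_k$. By Cauchy–Schwarz, on $\mathcal E$,

$$\sum_k\beta_ke_k^2\le\sum_k\beta_kz_k^2=O(\Xi).\tag{13}$$

The equality in (12), together with (13), gives on $\mathcal E$

$$\sum_k\beta_ke_k=\sum_k\beta_kz_k=T+O(\Xi),\qquad T=\sum_k\beta_k\bigl(\sqrt{\nu_k}\,\epsilon_k-\nu_k(\zeta-1)\bigr).$$

The variable $T$ has mean zero and bounded variance, so $\mathbb E[T1_{\mathcal E}]=o(1/n)$. By Taylor's theorem and (3), on $\mathcal E$,

$$\sum_k\Delta_kG(\tau_k)=C_K+\lambda\sum_k\beta_ke_k+O\Bigl(\sum_k\beta_ke_k^2\Bigr).$$

Consequently,

$$\mathbb E\Bigl[1_{\mathcal E}\sum_k\Delta_kG(\tau_k)\Bigr]\ge C_K-O(1/\ell).\tag{14}$$

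Choose a constant $\delta_2>0$ with $\nu_k-\nu_{k+1}\ge3\delta_2/K$ for all $k<K$. Call an index $k$ *isolated* if

$$\tau_{k-1}-\tau_k\ge\delta_2/K\qquad\text{and}\qquad\tau_k>\tau_{k+1},$$

omitting the first condition for $k=1$ and the second for $k=K$. An index is isolated if $|e_i|\le\delta_2/K$ for itself and its neighbors.

By (13) and Markov's inequality, the expected number of indices with $|e_i|>\delta_2/K$ on $\mathcal E$ is $O(K^3/\ell)=O(\delta_0^3K)$. For small $\delta_0$, it follows that

$$\mathbb E\bigl[1_{\mathcal E}\cdot\#\{\text{isolated indices}\}\bigr]\ge K/2.\tag{15}$$

### D. The Probability of Decoding a Prefix

Fix $k$, and condition on a transmitted path and a noise vector in $\mathcal E$.

*Below the threshold.* Let $h=L(\tau_k)\ge k$ and $j<k$. By (10), $Q_j-Q_h$ is a concave function of $\sqrt\nu$. It is at least $c/K$ at $\nu=0$ and is nonnegative at $\nu=\tau_k$. Since $Q_j=O(1)$,

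$$\frac{Q_h}{Q_j}\le\exp\Bigl(-\frac cK\bigl(1-\sqrt{\nu/\tau_k}\bigr)\Bigr)<1,\qquad\nu<\tau_k.\tag{16}$$

Thus no node of depth less than $k$ on the path minimizes (4). The decoder recovers $J^k$ unless a node leaving the path after some depth $j<k$ has score at most $Q_h$. By Lemma 6 and (16), this has probability

$$O(K/\sqrt\ell)\,\exp\bigl(-c\,\ell\,(1-\sqrt{\nu/\tau_k})\bigr).$$

Now $K/\sqrt\ell\le1$ and $g$ is bounded. Integrating over $\nu<\tau_k$, this range contributes at least $G(\tau_k)-O(1/\ell)$ to the success probability.

*Above the threshold.* Suppose that $k$ is isolated, and let

$$\tau_k<\nu<\tau_k+\delta_3\frac{\log\ell}{\ell}$$

for a small constant $\delta_3$. Since $(\log\ell)/\ell=o(1/K)$, we have $L(\nu)=k-1$.

Isolation also gives $F_k(\sqrt{\tau_k})=0$. Hence $Q_k-Q_{k-1}=O((\nu-\tau_k)/K)$ by (10). For small enough $\delta_3$,

$$1\le \frac{Q_k}{Q_{k-1}}\le1+\frac{\log\ell}{4n}.$$

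Consider two events:

1. a node leaving the path after some depth $j\le k-2$ has score at most $Q_{k-1}$;
2. a node leaving the path after depth $k-1$ has score at most $Q_k$.

By Lemma 6, their probabilities are $O(K/\sqrt\ell)=O(\delta_0^{3/2})$ and $O(\ell^{-1/4})$. For small $\delta_0$ and large $n$, with probability at least $1/2$ neither occurs.

In that case, the minimizer of (4) either begins with $J^k$ or is the node $J^{k-1}$. Shallower nodes on the path are excluded by (16), applied with $k-1$ in place of $k$. If the minimizer is $J^{k-1}$, its child of least score is $J^k$. So the decoder recovers $J^k$ in both cases.

Since $g\ge c$ on this range of $\nu$, the range contributes at least $c(\log\ell)/\ell$. Combining the two ranges,

$$\mathbb P[\hat J^k=J^k]\ge\mathbb E\Bigl[1_{\mathcal E}\Bigl(G(\tau_k)+c\,\frac{\log\ell}{\ell}\,1\{k\text{ isolated}\}\Bigr)\Bigr]-O(1/\ell).$$

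Multiply by $\log M_k=n\Delta_k-O(1)\asymp\ell$ and sum over $k$. By (14) and (15),

$$\sum_k\mathbb P[\hat J^k=J^k]\log M_k\ge nC_K+cK\log\ell-O(K).$$

Since $\log\ell\ge\frac23\log n$, the theorem follows. ∎

## Appendix III. Proof of Theorem 3 (Area Theorem)

Put $q=1-1/n$ and $B=n^2$. For each $k$, fix a function $h_k$ from the nodes of depth $k$ to $\{1,\dots,B\}$. Give the receiver the side information

$$S=\bigl(h_1(J^1),\dots,h_K(J^K)\bigr).$$

Let $p(\boldsymbol y,s)$ be the joint density of $(\boldsymbol Y_\nu,S)$. For a node $m$ of depth $k$, let $p_m(\boldsymbol y,s)$ be the part of this density on which $J^k=m$. Then $\gamma_m=p_m/p$ is the posterior probability of $m$. We discard values of $s$ with probability zero. Unless a variable of integration is shown, $\int$ means integration over $\boldsymbol y$ and summation over $s$.

Each of these densities is a compactly supported measure convolved with a Gaussian kernel. It therefore solves the heat equation $\partial_\nu p=\frac14\nabla^2p$ on $\mathbb R^{2n}$. For $\nu>0$ it has Gaussian tails, and its logarithmic derivatives grow at most polynomially unless it vanishes identically. This justifies the differentiations and integrations by parts below.

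Let $\Lambda$ be the largest depth of a node with $\gamma_m\ge3/4$ at $(\boldsymbol Y_\nu,S)$. Steps 1–4 prove that

$$\int_0^b\mathbb E\bigl[N_\Lambda^{1/n}\bigr]\,d\nu\le e^\eta(\rho+b).\tag{17}$$

Step 5 removes the side information.

*Step 1: A functional along the heat flow.* Define $\Phi(\nu)=\int p^q$ and $u=p^{q/2}$. Integration by parts gives

$$\Phi'=\frac{q}{4n}\int p^{q-2}\|\nabla p\|^2=\frac1{n-1}\int\|\nabla u\|^2.\tag{18}$$

To bound $\Phi$, let $\bar p$ be the density of $\boldsymbol Y_\nu$. Since $S$ takes at most $B^K$ values, concavity gives $\sum_sp^q\le B^{K/n}\bar p^{\,q}$.

Put $t=1/((n-1)(\rho+\nu))$, so that $t\nu\le1/(n-1)$. Hölder's inequality gives

$$\int\bar p^{\,q}\,d\boldsymbol y\le\Bigl(\mathbb E\,e^{t\|\boldsymbol Y_\nu\|^2}\Bigr)^q\Bigl(\int e^{-\|\boldsymbol y\|^2/(\rho+\nu)}d\boldsymbol y\Bigr)^{1/n}.$$

The second factor equals $\pi(\rho+\nu)$. By the power constraint,

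$$\mathbb E\,e^{t\|\boldsymbol Y_\nu\|^2}\le(1-t\nu)^{-n}\exp\frac{tn\rho}{1-t\nu}\le\exp\frac{tn(\rho+\nu)}{1-t\nu}\le\exp\frac n{n-2}.$$

Therefore

$$\Phi(\nu)\le\pi e\,(\rho+\nu)\,B^{K/n}\,e^{1/(n-2)}.\tag{19}$$

*Step 2: A partition of unity.* For each node $m$ other than the root, let

$$\theta_m=\frac\pi2\min\bigl\{1,\max\{4\gamma_m-2,0\}\bigr\}.$$

For each node $m$, including the root, let

$$\chi_m=\prod_{j=1}^{|m|}\sin\theta_{m^j}\prod_{m'\text{ child of }m}\cos\theta_{m'},$$

where $m^j$ is the prefix of $m$ of length $j$. These functions are Lipschitz in $\boldsymbol y$.

At any point $(\boldsymbol y,s)$, the nodes with $\gamma_m>1/2$ form a path starting at the root. Denote the angles along it by $\theta_1,\dots,\theta_d$, and set $\theta_{d+1}=0$. The functions $\chi_m$ vanish off this path. On it, they equal

$$\sin\theta_1\cdots\sin\theta_k\cos\theta_{k+1},\qquad 0\le k\le d.$$

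These are spherical coordinates of a unit vector. Hence

$$\sum_m\chi_m^2=1,\qquad \sum_m\|\nabla\chi_m\|^2\le\sum_{k=1}^d\|\nabla\theta_k\|^2\le4\pi^2\sum_{|m|\ge1}\|\nabla\gamma_m\|^2\quad\text{a.e.}\tag{20}$$

At most $K+1$ of the $\chi_m$ are nonzero at a point, so the power mean inequality gives

$$\sum_m\chi_m^{2/q}\ge(K+1)^{-1/(n-1)}.\tag{21}$$

Finally, $\theta_k=\pi/2$ for $1\le k\le\Lambda$. Thus $\chi_m\ne0$ only if $|m|\ge\Lambda$.

*Step 3: The Sobolev inequality.* The sharp Sobolev inequality of Aubin and Talenti [18] states that every $v\in H^1(\mathbb R^{2n})$ satisfies

$$\int\|\nabla v\|^2d\boldsymbol y\ge4\pi n(n-1)\Bigl(\frac{\Gamma(n)}{\Gamma(2n)}\Bigr)^{1/n}\Bigl(\int|v|^{2/q}d\boldsymbol y\Bigr)^q.$$

The constant is at least $\pi e(n-1)$, because

$$\frac{\Gamma(2n)}{\Gamma(n)}\le\exp\int_n^{2n}\log x\,dx=\Bigl(\frac{4n}e\Bigr)^n.$$

Since $\sum_m\chi_m^2=1$, we have the localization identity

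$$\sum_m\|\nabla(\chi_mu)\|^2=\|\nabla u\|^2+u^2\sum_m\|\nabla\chi_m\|^2.$$

Apply the Sobolev inequality to each $\chi_mu$, separately for each $s$. With (18) and (20), this yields

$$\pi e\sum_{m,s}w_{m,s}^q\le\Phi'+\frac{4\pi^2}{n-1}\sum_{k=1}^KD_k,\tag{22}$$

where

$$w_{m,s}=\int\chi_m^{2/q}\,p\,d\boldsymbol y,\qquad D_k=\int p^q\sum_{|m|=k}\|\nabla\gamma_m\|^2.$$

Wherever $\chi_m\neq0$, we have $p\le2p_m$. Hence $w_{m,s}\le2/N_{|m|}$, and so

$$w_{m,s}^q\ge w_{m,s}\,(N_{|m|}/2)^{1/n}.$$

Summing, and using (21) and the last observation of Step 2,

$$\sum_{m,s}w_{m,s}^q\ge2^{-1/n}(K+1)^{-1/(n-1)}\,\mathbb E\bigl[N_\Lambda^{1/n}\bigr].\tag{23}$$

*Step 4: The cost of localization.* Let

$$\Psi_k(\nu)=\int p^q\sum_{|m|=k}\gamma_m^2=\sum_{|m|=k}\int p_m^2\,p^{q-2}.$$

Then $0\le\Psi_k\le\Phi$. Differentiate using the heat equation, integrate by parts, and substitute $\nabla p_m=\gamma_m\nabla p+p\nabla\gamma_m$. The result is

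$$\Psi_k'=\sum_{|m|=k}\int\Bigl(-\frac12p^q\|\nabla\gamma_m\|^2+\frac1np^{q-1}\gamma_m\nabla\gamma_m\cdot\nabla p+\frac q{4n}p^{q-2}\gamma_m^2\|\nabla p\|^2\Bigr).$$

The middle term is at most

$$\frac14p^q\|\nabla\gamma_m\|^2+\frac1{n^2}p^{q-2}\gamma_m^2\|\nabla p\|^2.$$

Since $\sum_{|m|=k}\gamma_m^2\le1$ and $n\ge5$, (18) gives

$$\Psi_k'\le-\frac{D_k}4+\Bigl(1+\frac4{n-1}\Bigr)\Phi'\le-\frac{D_k}4+2\Phi'.$$

Integrate over $[\varepsilon,b]$, use $\Psi_k(\varepsilon)\le\Phi(\varepsilon)$, and let $\varepsilon\to0$. We obtain

$$\int_0^bD_k\,d\nu\le8\,\Phi(b).\tag{24}$$

Now integrate (22) over $(0,b)$ and insert (19), (23) and (24). This gives (17) with $e^\eta$ replaced by

$$B^{K/n}\,e^{1/(n-2)}\,2^{1/n}\,(K+1)^{1/(n-1)}\Bigl(1+\frac{32\pi^2K}{n-1}\Bigr).$$

For $n\ge5$, this factor is at most $e^\eta$. Thus (17) holds for every choice of the functions $h_k$.

*Step 5: Removing the side information.* Let $\tilde J^k$ be an optimal estimate of $J^k$ from $\boldsymbol Y_\nu$ alone. The event

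$$\mathcal A=\{h_k(\tilde J^k)=h_k(J^k)\}$$

is determined by $(\boldsymbol Y_\nu,S)$ and has probability at least $P_k(\nu)$.

If $\Lambda<k$, the conditional probability that $\tilde J^k$ is wrong, given $(\boldsymbol Y_\nu,S)$, exceeds $1/4$. Hence

$$\mathbb P[\mathcal A,\ \Lambda<k]\le4\,\mathbb P[\mathcal A,\ \tilde J^k\ne J^k].$$

Choose the functions $h_k$ uniformly at random. The right side then has average at most $4/B$. So, on average,

$$\mathbb P[\Lambda\ge k]\ge P_k(\nu)-4/B.$$

Finally, $a_0=1$ and $a_K\le n$, and

$$\mathbb E\bigl[N_\Lambda^{1/n}\bigr]\ge\mathbb E[a_\Lambda]=1+\sum_k(a_k-a_{k-1})\,\mathbb P[\Lambda\ge k].$$

Averaging (17) over the $h_k$ now gives (5). ∎

## Appendix IV. Proof of the Converse Part of Theorem 4

Fix an $(n,K)$ code, and let $\bar P_k=\int_0^\infty g(\nu)P_k(\nu)\,d\nu$. Its expected rate is at most $n^{-1}\sum_k\bar P_k\log M_k$.

*Step 1: Discarding high rates.* For $\|\boldsymbol x\|^2\le n\rho$, the Cauchy–Schwarz inequality gives

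$$\frac{\|\boldsymbol y-\boldsymbol x\|^2}{\nu}\ge\frac{\|\boldsymbol y\|^2}{\rho+\nu}-n.$$

Therefore

$$P_k(\nu)\le\frac1{N_k}\int\sup_{\|\boldsymbol x\|^2\le n\rho}\frac{e^{-\|\boldsymbol y-\boldsymbol x\|^2/\nu}}{(\pi\nu)^n}\,d\boldsymbol y\le\frac{\bigl(e(1+\rho/\nu)\bigr)^n}{N_k}.$$

Using $P_k\le P_k^{1/n}$ and $\mathbb E[1/V]<\infty$, we get

$$\bar P_k\le c\,N_k^{-1/n}.\tag{25}$$

In particular, the expected rate is at most $\int_0^\infty ce^{-r}dr=c$. This proves (6) when the quantity $\eta$ of Theorem 3 exceeds one. Assume from now on that $\eta\le1$.

Put $r_k=\log a_k$ and $\Delta_k=r_k-r_{k-1}$. By (25), cumulative rates above $\log n$ contribute at most $\int_{\log n}^\infty ce^{-r}dr=c/n$. So the expected rate is at most

$$\sum_k\Delta_k\bar P_k+\frac cn.\tag{26}$$

*Step 2: A profile from the code.* Let $w(\nu)=1$ for $\nu\le\bar\nu$, and $w(\nu)=g(\nu)/g(\bar\nu)$ for $\nu>\bar\nu$. Define

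$$t_k=\int_0^\infty w(\nu)P_k(\nu)\,d\nu.$$

Since $P_k$ is nonincreasing in $k$, the rates $r_k$ and thresholds $t_k$ form a profile.

The function $w$ is the tail function of a random variable $b$ with finite mean. Averaging (5) over this $b$ shows that the power of the profile satisfies

$$\sum_k(a_k-a_{k-1})\,t_k\le\rho\Bigl(1+O\Bigl(\frac{K\log n}n\Bigr)\Bigr).\tag{27}$$

*Step 3: Its value.* A receiver can add noise, so $P_k(\nu)$ is nonincreasing in $\nu$. Thus $P_k(\nu)=\mathbb P[\tau>\nu]$ for almost every $\nu$, for some random variable $\tau\in[0,\infty]$. With $W(x)=\int_0^xw(\nu)\,d\nu$, we have

$$\bar P_k=\mathbb E[G(\tau)],\qquad t_k=\mathbb E[W(\tau)].$$

For $x\le\bar\nu$, we have $G(x)\le\hat G(x)=\hat G(W(x))$. For $x>\bar\nu$,

$$\hat G(W(x))=G(\bar\nu)+g(\bar\nu)\bigl(W(x)-\bar\nu\bigr)=G(x).$$

Jensen's inequality therefore gives $\bar P_k\le\hat G(t_k)$.

By (26), (27) and part 1 of Proposition 1, the expected rate is at most

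$$\sum_k\Delta_k\hat G(t_k)+\frac cn\le C_K+O\Bigl(\frac{K\log n}n\Bigr).\qquad∎$$

## Appendix V. Proof of Corollary 5

By Theorem 4 and part 3 of Proposition 1,

$$R^*(n,K)-C_\infty=\Theta(K\log n/n)-\Theta(K^{-2}),\qquad K\le n^{1/3}.$$

Together with monotonicity in $K$, this proves part 1. Taking $K=\lfloor n^{1/3}\rfloor$ proves the lower bound in part 2.

For the upper bound, take a code with any number of layers. Let $s_k=(\log N_k)/n$, and let $L$ be the number of leading layers decoded correctly. The expected rate is $\mathbb E[s_L]$. By (25), $\mathbb P[s_L\ge r]\le ce^{-r}$, so $\mathbb E[e^{s_L/2}]=O(1)$.

Divide $[0,\infty)$ into $K$ cells according to the value of $\lfloor K(1-e^{-s/2})\rfloor$. In each cell, keep only the first boundary $s_k$ that falls in it. Merge the layers between consecutive kept boundaries, and treat any later layers as encoder randomness. The result is a code with at most $K$ layers.

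With the same decoder, this code delivers rate $s'$, the kept boundary in the cell of $s_L$. Since $e^{-s'/2}-e^{-s_L/2}\le1/K$,

$$s_L-s'\le\frac{2e^{s_L/2}}K.$$

By (6),

$$\mathbb E[s_L]\le R^*(n,K)+O(1/K)\le C_\infty+O\Bigl(\frac{K\log n}n+\frac1K\Bigr).$$

Choosing $K=\lceil\sqrt{n/\log n}\,\rceil$ completes the proof. ∎

## References

[1] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[2] S. Shamai, "A broadcast strategy for the Gaussian slowly fading channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 1997.

[3] S. Shamai and A. Steiner, "A broadcast approach for a single-user slowly fading MIMO channel," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[4] Y. Liu, K. N. Lau, O. Y. Takeshita, and M. P. Fitz, "Optimal rate allocation for superposition coding in quasi-static fading channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2002.

[5] M. Effros, A. Goldsmith, and Y. Liang, "Generalizing capacity: New definitions and capacity theorems for composite channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

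[6] S. Verdú and S. Shamai, "Variable-rate channel capacity," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[7] A. Tajer, A. Steiner, and S. Shamai, "The broadcast approach in communication networks," arXiv:2101.07173, 2021.

[8] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[9] W. Yang, G. Durisi, T. Koch, and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[10] Z. Wu, L. Bai, J. Xu, L. Zhou, and M. Motani, "The dispersion of broadcast channels with degraded message sets using Gaussian codebooks," arXiv:2410.17540, 2024.

[11] A. Mahmood, "Weighted unequal error protection over a Rayleigh fading channel," arXiv:2602.24225, 2026.

[12] P. P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

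[13] V. Y. F. Tan, "Second-order asymptotics for the scalar Gaussian broadcast channel," arXiv:2611.01583, 2026.

[14] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[15] R. E. Barlow, D. J. Bartholomew, J. M. Bremner, and H. D. Brunk, *Statistical Inference under Order Restrictions*. Wiley, 1972.

[16] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, vol. 2, 1959.

[17] G. Savaré and G. Toscani, "The concavity of Rényi entropy power," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[18] G. Talenti, "Best constant in Sobolev inequality," *Ann. Mat. Pura Appl.*, vol. 110, 1976; T. Aubin, "Problèmes isopérimétriques et espaces de Sobolev," *J. Differential Geom.*, vol. 11, 1976.

[19] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators*. Springer, 1987, ch. 3.

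[20] R. Eldan, J. Lehec, and Y. Shenfeld, "Stability of the logarithmic Sobolev inequality via the Föllmer process," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 56, 2020.

[21] C. Méasson, A. Montanari, T. Richardson, and R. Urbanke, "The generalized area theorem and some of its consequences," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[22] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.
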